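\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\bS{\mathbf{S}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\id{\mathrm{id}}
\def\hc{h^{\mathrm{cat}}}
\def\ph{h^{\mathrm{pol}}}
\def\lph{\underline{h}^{\mathrm{pol}}}

\title{The values of categorical polynomial entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Categorical polynomial entropy, introduced by Fan, Fu and Ouchi, is defined as an upper limit. For pullback functors, for nef line bundles and for autoequivalences of abelian varieties it is a true limit and an integer. We show that neither property holds in general, which answers a question of Fan, Fu and Ouchi, and we determine all large finite values. There is an integer $d$ such that the pairs $d<\alpha\leq\beta<\infty$ which occur as the lower and upper polynomial entropies of a zero-entropy autoequivalence of a smooth projective complex variety are exactly the pairs of lower and upper limits of computable sequences of rational numbers. All of them occur in dimension $d$, and all of them occur for Serre functors of admissible subcategories. The main tool converts certain non-invertible functors into Serre functors and spherical twists, while multiplying their growth by a known power of $n$.
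\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $F$ be an endofunctor of a triangulated category with a split generator $G$. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} measure $F^n(G)$ by the number $\delta(G,F^n(G))$ of shifts of $G$ needed to build it, and define the \emph{categorical entropy} $\hc(F)$ as the exponential growth rate of this number. Fan, Fu and Ouchi \cite{FFO} isolated the next term of the asymptotics, the \emph{categorical polynomial entropy}
\[
\ph(F)\coloneqq\limsup_{n\to\infty}\frac{\log\delta(G,F^n(G))-n\hc(F)}{\log n}.
\]
The corresponding lower limit is written $\lph(F)$. They left open whether the two always agree \cite[Remark~2.5]{FFO}. They call $F$ \emph{parabolic} if $\hc(F)=0<\ph(F)$. The model for this notion is a parabolic birational map of a surface, whose degrees grow like $n$ or $n^2$ \cite{DF}.

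The known computations suggest that parabolic autoequivalences are similarly rigid. For the pullback along an automorphism, $\ph$ is read off from the Jordan blocks of the action on cohomology, and for tensoring with a nef line bundle it is the numerical dimension \cite{FFO}. Fan \cite{Fan} recently proved that for every autoequivalence of an abelian variety of dimension $g$, it is again read off from Jordan blocks and is at most $g^2$. In each of these cases the upper limit is a limit and an integer. Further computations, for finite-dimensional algebras, are in \cite{Han,Cib}.

\subsection{Realization results}
We show that, above an absolute constant, the only restriction on polynomial entropy comes from computability. Call $(\alpha,\beta)$ a \emph{recursive pair} if $\alpha=\liminf\rho_j$ and $\beta=\limsup\rho_j$ for some computable sequence $(\rho_j)$ of rational numbers. Any two computable real numbers $\alpha\leq\beta$ form a recursive pair.

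\begin{thm}[proved in Section \ref{sec:proof}]\label{thm:main}
There is an integer $d$ such that, for real numbers $d<\alpha\leq\beta<\infty$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The pair $(\alpha,\beta)$ is recursive.
\item There are a smooth projective complex variety $M$ and an autoequivalence $F$ of $\cD^b(M)$ with
\[
\hc(F)=0,\qquad \lph(F)=\alpha,\qquad \ph(F)=\beta.
\]
\item The same equalities hold for the Serre functor $F$ of an admissible subcategory of $\cD^b(M)$, for some smooth projective complex variety $M$.
\end{enumerate}
In (ii) and (iii) one can take $\dim M=d$.
\end{thm}

So the question of Fan, Fu and Ouchi has a negative answer, even for parabolic autoequivalences of complex varieties. In the single dimension $d$, the polynomial entropy of such autoequivalences takes arbitrarily large finite values, including transcendental ones, and the ratio $\ph/\lph$ is unbounded. Part (iii) should be compared with the observation in \cite{FFO} that the Serre functor of a minimal variety has polynomial entropy equal to the numerical dimension of the canonical bundle. The noncommutative version of this dimension is not an integer in general.

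For functors that need not be invertible, the threshold is $2$ and one variety suffices.

\begin{thm}[see Theorem \ref{thm:endo} and Lemma \ref{lem:computable}]
Let $E$ be a complex elliptic curve and let $2<\alpha\leq\beta<\infty$. There is a Fourier--Mukai endofunctor $\Phi$ of $\cD^b(E^{10})$ with $\hc(\Phi)=0$, $\lph(\Phi)=\alpha$ and $\ph(\Phi)=\beta$ if and only if $(\alpha,\beta)$ is recursive.
\end{thm}

\subsection{From endofunctors to autoequivalences}
The functor $\Phi$ is a direct sum of correspondences that run a counter machine on the multiples of a non-torsion point. Its powers are direct sums indexed by words, so their growth is a counting problem. An autoequivalence cannot be such a direct sum. Its powers are iterated cones, and the difficulty is to control the cancellation in them up to a factor $n^{o(1)}$.

Theorem \ref{thm:dilation} does this. We glue two derived categories so that the powers of $\Phi$ reappear in the powers of the Serre functor of the glued category, and then realize this Serre functor, up to a line bundle, as the cotwist of a spherical functor. Auxiliary elliptic curves give the pieces of each iterated cone disjoint supports, so that nothing cancels. For large exponents, the Serre functor has polynomial entropies exactly $3$ more than $\Phi$, and the spherical twist exactly $4$ more.

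\subsection{Related work and remaining questions}
Growth invariants were characterized by computability in symbolic dynamics by Hochman and Meyerovitch \cite{HM,Mey}, and our statement is modelled on theirs. Words with rapidly growing gaps are the classical source of non-integral Gelfand--Kirillov dimension \cite{BK}. On the geometric side we use Orlov's realization of gluings \cite{OrlGlue}, which we reprove with a bound on the dimension, and a variant of Addington's spherical functors out of admissible subcategories \cite{Add}.

The constant $d$ is effective but large, and we have not optimized it. We do not determine the values in $(0,d]$ for autoequivalences, or in $(0,2]$ for endofunctors. In particular we do not know whether a parabolic functor of a saturated category can have $\ph<1$.

\medskip
\noindent\textbf{Convention:} Varieties are smooth, projective and connected over $\bC$. Categories are admissible subcategories of their bounded derived categories. Functors are derived, and functors and morphisms between them are always taken at the level of Fourier--Mukai kernels, so that cones make sense; see \cite{Add,Huy}. Every functor $\Phi$ has adjoints $\Phi^L$ and $\Phi^R$, and $\Phi^R\bS\cong\bS\Phi^L$, where $\bS$ denotes the Serre functors. A line bundle also denotes the functor of tensoring with it, and a translation also denotes its pushforward.

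We fix an elliptic curve $E$ and a non-torsion point $e\in E$, and write $t$ for translation by $e$. Mukai's autoequivalence $\cF$ of $\cD^b(E)$ satisfies $\cF t\cong P\cF$ for a line bundle $P\in\Pic^0(E)$ \cite{Muk}. Pullbacks of $P$ are again written $P$.

\section{The size of a functor}
This section fixes the notation for growth estimates and proves the easy implication of the main theorems.

\subsection{Basic notions}
We write $\lesssim$ and $\asymp$ for inequality and equality up to positive factors independent of the running indices. Choose a split generator $G_\cD$ in each category $\cD$, and put $\epsilon(U,U')=\sum_k\dim\Hom(U,U'[k])$.

\begin{defn}[Size]
The \emph{size} of $\Phi\colon\cD\to\cD'$ is $|\Phi|\coloneqq\epsilon(G_{\cD'},\Phi(G_\cD))$. For an endofunctor we put
\[
\Sigma_\Phi(x)\coloneqq\sum_{0\leq k\leq x}|\Phi^k|.
\]
\end{defn}

The \emph{exponents} of a positive function $f$ are the lower and upper limits of $\log f(n)/\log n$. For a positive non-decreasing function $\varphi$ of a real variable, we write $f\approx\varphi$ if there is $C>0$ with
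\[
C^{-1}\varphi(n/C)\leq f(n)\leq C\varphi(Cn)\quad\text{for all large }n.
\]
Then $f$ and $\varphi$ have the same exponents.

\subsection{Basic properties}
\begin{rmk}\label{rmk:size}
By \cite[Section 2]{DHKK}, $\delta(G_\cD,U)\asymp\epsilon(G_\cD,U)$ uniformly in $U\in\cD$. We use the following facts without further comment.
\begin{enumerate}[label=(\roman*)]
\item Size is invariant under shifts, additive on direct sums and subadditive on triangles. By the K\"unneth formula, $|\Phi\boxtimes\Theta|\asymp|\Phi||\Theta|$.
\item $|\Phi\Theta|\leq C|\Phi||\Theta|$, where $C$ depends only on the middle category $\cD$. Indeed, $\epsilon(G_{\cD'},\Phi(U))\leq\delta(G_\cD,U)|\Phi|$.
\item By semicontinuity, the translations of an abelian variety have bounded size, and so do the line bundles in $\Pic^0(X)$. Composing with them therefore changes sizes by a bounded factor. Likewise $\epsilon(G_{\cD^b(X)},\cO_x)\asymp1$ for $x\in X$.
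\item $|\bS_X^n|\lesssim n^{\dim X}$ \cite[Example 1.2.33]{Laz}.
\item If $|F^n|$ is positive and polynomially bounded, then $\hc(F)=0$, and the exponents of $|F^n|$ are $\lph(F)$ and $\ph(F)$.
\item An iterated extension of kernels with pairwise disjoint supports is their direct sum.
\end{enumerate}
\end{rmk}

\begin{lemma}[Computability]\label{lem:computable}
If $\hc(F)=0$, then $(\lph(F),\ph(F))$ is a recursive pair.
\end{lemma}
\begin{proof}
If $F$ acts on a subcategory with embedding $j$, replace $F$ by $jFj^R$. So we may assume that it acts on $\cD^b(X)$. Represent its kernel by a bounded complex of vector bundles, and let the generator be a vector bundle. All these data are defined over a finitely generated field. Then $|F^n|$ is the total dimension of the hypercohomology on $X^{n+1}$ of a tensor product of their pullbacks. It can be computed from $n$ by Gr\"obner bases. Take for $\rho_n$ a computable rational approximation of $\log|F^n|/\log n$ within $1/n$.
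\end{proof}

\section{Endofunctors of an abelian variety}
The aim of this section is the following result.

\begin{thm}\label{thm:endo}
Let $(\alpha,\beta)$ be a recursive pair with $2<\alpha\leq\beta<\infty$. There are a translation $\tau$ of $A=E^{10}$ and an endofunctor $K$ of $\cD^b(A)$, whose kernel is a sheaf, such that
\[
\Phi=\tau\circ(\id\oplus K\oplus K)
\]
satisfies $\hc(\Phi)=0$, $\lph(\Phi)=\alpha$ and $\ph(\Phi)=\beta$. The exponents of $\Sigma_\Phi$ are $\alpha+1$ and $\beta+1$.
\end{thm}

\subsection{Counter automata}
Restriction to a subvariety can test that a coordinate is zero, but not that it is non-zero. We therefore use machines with zero tests only.

An \emph{automaton} is a finite directed graph, whose vertices are called states, with an initial state and a final state. At most three edges leave each state, and none leaves the final one. There are seven counters with values in $\bZ$. An edge may require one specified counter to be zero, and it then adds a fixed vector of $\bZ^7$ to the counters. Each edge is declared \emph{heavy} or \emph{light}. A \emph{run} is a path from the initial state to the final state which passes all its tests when the counters start at zero.

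\begin{lemma}[Prescribed frequencies]\label{lem:automaton}
Let $(\theta_j)$ be a computable sequence of rational numbers in $[0,1]$. There is an automaton whose runs can be numbered by $N\geq1$ so that their lengths $\ell_N$ and their numbers $h_N$ of heavy edges have the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\ell_N$ and $h_N$ are increasing, and $\ell_{N+1}/\ell_N\to1$;
\item $h_N/\ell_N$ has the same lower and upper limits as $\theta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define a computable set $\Omega$ by declaring that $m\in(j!,(j+1)!]$ lies in $\Omega$ when $\lfloor m\theta_j\rfloor>\lfloor(m-1)\theta_j\rfloor$. For such $m$, the density $\#(\Omega\cap[1,m])/m$ is within $O(1/j)$ of a convex combination of $\theta_{j-1}$ and $\theta_j$. For $m=(j+1)!$ it is $\theta_j+O(1/j)$. So these densities have the same lower and upper limits as $\theta_j$.

By Minsky's theorem \cite[Chapter 14]{Min}, two non-negative counters $x_1,x_2$ suffice for any computation, using the instructions ``add $1$'' and ``if zero, jump; otherwise subtract $1$''. Choose such a program which starts from zero and never halts, and which for $m=1,2,\dots$ in turn adds $1$ to an output counter $y_1$ if $m\in\Omega$, and to an output counter $y_2$ if not. The remaining three counters are $z_1,z_2,z_3$.

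To \emph{check} a counter $x$ we use two states. The first has a loop moving one unit from $x$ to $z_3$, and an exit to the second requiring $x=0$. The second has a loop moving one unit back, and an exit requiring $z_3=0$. If we enter with $z_3=0$, the check can be passed only if $x\geq0$. In that case it can be passed in exactly one way, which uses $2x+2$ edges and restores both counters.

The first part of the automaton imitates the program. An addition becomes one edge. A conditional instruction becomes two edges, one requiring $x_i=0$ and the other subtracting $1$ from $x_i$. Each of these edges also adds $1$ to $z_1$, and is followed by checks of $x_1$, $x_2$ and $z_1$. These checks block a wrong choice. The last exit is doubled: one copy leads to the next instruction and the other to a state $q$. Every edge of the first part is light and adds $1$ to $z_2$.

For each $N\geq1$, exactly one legal path first reaches $q$ after $N$ instructions. Call its length $a_N$; on arrival $z_2=a_N$. Since $2N\leq a_N-a_{N-1}\leq6N+7$, we have $a_{N+1}/a_N\to1$.

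From $q$, one edge leads to the final state and requires $z_2=0$. Another subtracts $1$ from $z_2$ and is followed by checks of $y_1$ and $y_2$, which return to $q$. The heavy edges are those of this check of $y_1$. A run must go around this cycle exactly $a_N$ times. Hence there is one run for each $N$, and
\[
\ell_N=a_N(2y_1+2y_2+6)+1,\qquad h_N=a_N(2y_1+2),
\]
where $y_1,y_2$ are the outputs after $N$ instructions. As $N$ grows, $m=y_1+y_2$ tends to infinity in steps of $0$ or $1$, and $y_1=\#(\Omega\cap[1,m])$. Both assertions follow.
\end{proof}

\subsection{The functor}
Fix an automaton as in Lemma \ref{lem:automaton} and integers $s\geq1$, $B\geq2$. Join $s$ copies of the automaton in series, identifying each final state with the next initial state. Add a state $q_0$ with a light loop and a light edge to the first initial state. Add a loop at the last final state. The \emph{resets} are the edge from $q_0$ to the first copy and, in each copy, the edge entering its final state. Give each edge $\eta$ the weight
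\[
\mu(\eta)=\begin{cases}2^4&\text{if $\eta$ is light},\\2^{s+4}&\text{if $\eta$ is heavy},\\ \nu\coloneqq2^{s+6}&\text{if $\eta$ is the last loop}.\end{cases}
\]
The weight of a path is the product of the weights of its edges. The edges leaving any state have total weight at most $\nu$.

Identify the states with distinct points of $E$. Write the points of $A$ as $(q,u,v,c)\in E\times E\times E\times E^7$. Here $q$ records the state, $c$ records the counters, and $(u,v)$ is a timer. Put
\[
\tau(q,u,v,c)=(q,\,u-e,\,v+Be,\,c).
\]
Let $\eta$ be an edge from $q'$ to $q''$ which adds the vector $\xi\in\bZ^7$. Let $Z_\eta\subset A$ be defined by $q=q'$ and $u=0$, together with $c_i=0$ if $\eta$ tests the $i$-th counter. Define $\phi_\eta\colon A\to A$ by
\[
\phi_\eta(q,u,v,c)=\begin{cases}(q+q''-q',\,v,\,u,\,c+\xi e)&\text{if $\eta$ is not a reset},\\(q'',\,e,\,0,\,0)&\text{if $\eta$ is a reset}.\end{cases}
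\]
Let $K_\eta$ be the direct sum of $\mu(\eta)/2^{\operatorname{codim}Z_\eta}$ copies of $\phi_{\eta*}(\cO_{Z_\eta}\otimes-)$. This number is even, so $\bigoplus_\eta K_\eta\cong K\oplus K$ for a functor $K$ whose kernel is a sheaf. For $\Phi=\tau(\id\oplus K\oplus K)$, the power $\Phi^k$ is the direct sum of the \emph{words}
\begin{equation}\label{eq:word}
w=\tau^{m_r}K_{\eta_r}\cdots\tau^{m_1}K_{\eta_1}\tau^{m_0},\qquad m_0\geq0,\quad m_1,\dots,m_r\geq1,
\end{equation}
of \emph{duration} $\sum m_i=k$.

Call $w$ \emph{legal at} $x\in A$ if, when the corresponding maps are applied to $x$ in order, the current point lies in $Z_{\eta_i}$ whenever $\phi_{\eta_i}$ is applied. By the Koszul resolution of $\cO_{Z_\eta}$, the object $w(\cO_x)$ is then a sum of $\prod\mu(\eta_i)$ shifts of a skyscraper sheaf. Otherwise it is zero. In particular, a word that is legal nowhere is zero.

Up to translations on both sides, the functors $\phi_{\eta*}(\cO_{Z_\eta}\otimes-)$ belong to a finite list that is independent of all our choices. So there is a constant $C_0$, depending only on $A$, such that
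\begin{equation}\label{eq:C0}
|w|\lesssim C_0^{\,r}\prod_{i=1}^r\mu(\eta_i).
\end{equation}
The same holds if we allow $m_r=0$.

\subsection{Counting words}
Let
\[
R(x)\coloneqq\sum_{B^{\ell_N}\leq x}2^{4\ell_N+sh_N}
\]
be the total weight of the runs of length at most $\log_Bx$.

\begin{prop}\label{prop:count}
If $B\geq2C_0\nu$, then $\Sigma_\Phi(n)\approx n^{3+\log_B\nu}R(n)^s$.
\end{prop}
\begin{proof}
We first describe the timer along a legal word. After an edge that is not a reset, $v=0$. If the next edge comes $m$ steps later and is not a reset either, it leaves the timer at $(Bme,0)$. As $e$ is not torsion, the following edge must come $Bm$ steps later. After a reset the timer is at $(e,0)$, so the gaps up to the next reset must be $1,B,B^2,\dots$.

\emph{Upper bound.} Consider the non-zero words of duration at most $n$. Those with $r=0$ contribute $O(n)$. For the others, let $\eta_p$ be the first reset, or put $p=r$ if there is none. Call $H=K_{\eta_p}\cdots\tau^{m_1}K_{\eta_1}\tau^{m_0}$ the \emph{head} of the word, and the rest its \emph{tail}.

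In a non-zero head the edges form a path, and $m_i=B^{i-1}m_1$ for $1\leq i<p$. For $p\geq2$ this leaves at most $(n+1)\cdot nB^{2-p}$ choices of exponents. By \eqref{eq:C0}, the total size of all heads is
\[
\lesssim n+\sum_{p\geq2}n^2(C_0\nu/B)^p\lesssim n^2.
\]
In particular the words without a reset contribute $O(n^3)$.

A head $H$ ending in a reset sends the generator to a sum of at most $|H|$ shifts of one sheaf $\cO_x$, where $x$ has timer $(e,0)$ and zero counters. So $|w|\lesssim|H|\prod_{i>p}\mu(\eta_i)$ if the tail is legal at $x$, and $w=0$ otherwise. The edges of a legal tail form runs through at most $s$ consecutive copies of the automaton, followed by a path without resets. Each of these pieces has at most $1+\log_Bn$ edges, and all exponents in the tail except $m_r\leq n$ are determined. The total weight of the legal tails is therefore $\lesssim n\cdot\nu^{\log_Bn}\cdot R(Bn)^s$. This gives the upper bound.

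\emph{Lower bound.} Consider the following words. They begin with the loop at $q_0$ and the reset leaving $q_0$, with arbitrary $m_0,m_1\in[1,n]$. They continue with an arbitrary run of length at most $\log_Bn$ in each of the $s$ copies, and then with $\lfloor\log_Bn\rfloor$ turns of the last loop, all with the gaps imposed by the timer. They end with an arbitrary $m_r\in[1,n]$. Such a word has duration at most $(s+4)n$ and is legal at $\tau^{-m_0}(q_0,0,m_1e,0)$. So its size is at least a constant times its weight. Summing,
\[
\Sigma_\Phi((s+4)n)\gtrsim n^3\nu^{\log_Bn}R(n)^s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endo}]
Let $(\rho_j)$ be a computable sequence with lower and upper limits $\alpha$ and $\beta$. Choose an integer $g\geq2$ with $2+11/g<\alpha$. Then choose $s>g\beta$ so large that $B\coloneqq2^{gs}\geq2C_0\nu$. Put
\[
\gamma\coloneqq2+\frac5g+\frac6{gs}<\alpha,\qquad\theta_j\coloneqq\frac gs(\rho_j-\gamma).
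\]
After changing finitely many terms we have $\theta_j\in[0,1]$. Use the automaton of Lemma \ref{lem:automaton} for this sequence. This order of choices is permitted because $C_0$ does not depend on the automaton.

Let $N$ be maximal with $B^{\ell_N}\leq x$. Then $\log_2R(x)=4\ell_N+sh_N+O(\log\ell_N)$ and $\log_2x\sim gs\ell_N$. Hence
\[
\frac{\log\bigl(x^{3+\log_B\nu}R(x)^s\bigr)}{\log x}=1+\gamma+\frac sg\cdot\frac{h_N}{\ell_N}+o(1).
\]
By Proposition \ref{prop:count}, the exponents of $\Sigma_\Phi$ are $\alpha+1$ and $\beta+1$. For $k\leq n$, the functor $\tau^{n-k}\Phi^k$ is a summand of $\Phi^n$, so $|\Phi^k|\lesssim|\Phi^n|$. Therefore $\Sigma_\Phi(n)\lesssim n|\Phi^n|\lesssim\Sigma_\Phi(2n)$, and the exponents of $|\Phi^n|$ are $\alpha$ and $\beta$.
\end{proof}

\section{Geometric constructions in bounded dimension}
The Serre functor of each auxiliary variety $X$ will contribute an error $O(n^{\dim X})$. It is therefore essential that the dimensions do not grow with the automaton.

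Call a functor $\cD^b(X)\to\cD^b(X')$ \emph{$r$-bounded} if $X$ and $X'$ have dimension at most $r$ and its kernel has cohomology only in degrees $[-r,r]$. In this section \emph{bounded} means $r'$-bounded for some $r'$ depending only on $r$. Composites, adjoints, cones and external products of bounded functors are bounded. So are pullbacks, pushforwards and line bundles on varieties of bounded dimension.

\subsection{Gluing}
Without the bound, the next statement is due to Orlov \cite{OrlGlue}, and the proof is a variant of his.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Theta\colon\cD^b(X_2)\to\cD^b(X_1)$ be $r$-bounded. There are a variety $Z$ and bounded fully faithful functors $a\colon\cD^b(X_1)\to\cD^b(Z)$ and $b\colon\cD^b(X_2)\to\cD^b(Z)$ with $b^Ra=0$ and $a^Rb\cong\Theta$.
\end{lemma}
\begin{proof}
Embed $X_i$ in $\bP^{2r+2}$ and blow it up. The blow-up formula \cite[Section 11.2]{Huy} gives bounded fully faithful functors $j_i$ into the derived categories of the blow-ups. It suffices to treat $j_1\Theta j_2^R$. So we may assume $H^*(X_i,\cO)=\bC$.

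Up to a bounded shift, the kernel of $\Theta$ is a complex $\cK$ of vector bundles on $T=X_2\times X_1$ in degrees $[-c,0]$, with $c$ bounded. Suppose $c>0$, and let $p\colon T\times\bP^1\to T$ be the projection. The bundle $\cK^0\boxtimes\cO(-1)^{\oplus2}$ surjects onto $p^*\cK^0$ and has zero pushforward to $T$. The cone of its map to $p^*\cK$ is thus quasi-isomorphic to a complex of vector bundles in degrees $[-c,-1]$, with pushforward $\cK$. Repeating this, we get a vector bundle on $T\times(\bP^1)^c$ with pushforward $\cK[-c]$.

Pull this bundle back to $T'=T\times(\bP^1)^{c+1}$ and call it $\cE$. Choose a line bundle $H$, of degree $1$ on the new factor, such that $\cE\otimes H$ is globally generated. Then $H^{-1}$ has zero pushforward to $T$. A globally generated bundle of rank greater than $\dim T'$ has a nowhere vanishing section. By repeatedly dividing by subbundles $H^{-1}$, or by adding copies of $H^{-1}$, we can therefore arrange that $\operatorname{rk}\cE=\dim T'+1$ without changing the pushforward.

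Let $Z$ be the projective bundle over $T'$ on which $\cO(1)$ has direct image $\cE$, with its projections $q_i\colon Z\to X_i$. Since $q_{i*}\cO_Z\cong\cO_{X_i}$, the functors $a=q_1^*$ and $b=\cO(1)\otimes q_2^*$ are fully faithful. The kernel of $b^Ra$ is the pushforward of $\cO(-1)$, which is zero. The kernel of $a^Rb$ is $\cK[-c]$. It remains to shift $b$.
\end{proof}

\subsection{Translations as canonical bundles}
For a line bundle $L$ on a variety $V$, let $\pi\colon\bP(V,L)\to V$ be the projective completion of the total space of $N=\omega_V\otimes L^{-1}$, and let $i$ be the zero section. By adjunction and \cite[Corollary 11.4]{Huy},
\begin{equation}\label{eq:bundle}
i^*\omega_{\bP(V,L)}\cong L,\qquad N^{-1}[1]\to i^*i_*\to\id,\qquad\id\to i^!i_*\to N[-1],
\end{equation}
where the last two are distinguished triangles. Also $\pi_*i_*\cong\id$. We use this construction three times.

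\begin{lemma}\label{lem:clock}
Let $\tau$ be a translation of an abelian variety $A$, let $K$ be an $r$-bounded endofunctor of $\cD^b(A)$, and let $\Phi=\tau(\id\oplus K\oplus K)$. There are a variety $Y$ and a bounded endofunctor $K_Y$ of $\cD^b(Y)$ such that $\Phi_Y=\omega_Y(\id\oplus K_Y\oplus K_Y)$ satisfies $\Sigma_{\Phi_Y}(n)\approx n\Sigma_\Phi(n)$.
\end{lemma}
\begin{proof}
Conjugating by Mukai's equivalence, we may replace $A$ by its dual and $\tau$ by a line bundle $L\in\Pic^0(A)$. Put $Y=\bP(A,L)$ and $K_Y=i_*K\pi_*$. The complex $\pi_*(\omega_Y^m\otimes\cO(j))$ is a sum of $|2m-j-1|$ shifted powers of $L$. Using the generator $\pi^*G\otimes(\cO\oplus\cO(1))$, where $G$ generates $\cD^b(A)$, we get $|\omega_Y^m|\asymp m+1$ for $m\geq0$.

Expand the powers of $\Phi$ and $\Phi_Y$ into words. A word $wL^{m_0}$ with $w=L^{m_p}K\cdots L^{m_1}K$ and $p\geq1$ corresponds to the word $i_*w\pi_*\omega_Y^{m_0}$. The latter has size $\lesssim(m_0+1)|w|$. Composing with $\pi_*$ on the left and $\pi^*$ on the right gives the opposite inequality. So passing from $\Phi$ to $\Phi_Y$ multiplies the size of every word by $m_0+1$, up to a bounded factor. This gives $\Sigma_{\Phi_Y}(n)\lesssim n\Sigma_\Phi(n)$. Increasing $m_0$ by $n$ gives $\Sigma_{\Phi_Y}(2n)\gtrsim n\Sigma_\Phi(n)$.
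\end{proof}

\subsection{Prescribing an orbit of the canonical bundle}
Now let $Y$ be any variety and $K$ any $r$-bounded endofunctor of $\cD^b(Y)$. Put $Y'=Y\times E$ and $K'=K\boxtimes t$. The support of the kernel of $K'$ is disjoint from the diagonal. For $k\in\bZ$ define
\[
\gamma_k\colon Y'\to Y'\times E,\qquad\gamma_k(y,z)=(y,z,z+ke).
\]
These closed embeddings have pairwise disjoint images.

\begin{prop}\label{prop:orbit}
There are a variety $X$, a bounded functor $\Psi\colon\cD^b(Y')\to\cD^b(X)$ and a functor $\lambda\colon\cD^b(X)\to\cD^b(Y'\times E)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\Psi^L\Psi\cong\id\oplus\id[1]$, \ $\Psi^L\omega_X\Psi\cong K'\oplus K'[1]$, and $\Psi^L\omega_X^k\Psi=0$ for $k\geq2$;
\item $|\omega_X^k\Psi|\lesssim1$ and $|\Psi^L\omega_X^k|\lesssim1$;
\item $\lambda\omega_X^k\Psi\cong\gamma_{k*}$ and $\Psi^L\omega_X^k\lambda^L\cong\gamma_{-k}^*$ for all $k\in\bZ$.
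\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:glue} to $\Theta=\id\oplus K'^R[1]$, obtaining $a,b\colon\cD^b(Y')\to\cD^b(Z)$. The inclusion $\id\to a^Rb$ is adjoint to a morphism $a\to b$. Let $\chi$ be its cone. Then $b^R\chi\cong\id$ and $a^R\chi\cong K'^R[1]$. The triangle $\chi^R\to b^R\to a^R$ gives a triangle
\[
\chi^R\chi\to\id\to K'^R[1],
\]
whose second arrow vanishes because the supports are disjoint. So $\chi^R\chi\cong\id\oplus K'^R$. Taking left adjoints, $\chi^L\chi\cong\id\oplus K'$.

Put $V=Z\times E$ and $\psi=(\chi\boxtimes\cF)\gamma_{0*}\colon\cD^b(Y')\to\cD^b(V)$. Then $P^k\psi\cong(\chi\boxtimes\cF)\gamma_{k*}$. With $\Delta\colon E\to E\times E$ the diagonal, it follows that
\[
\psi^LP^k\psi\cong(\id\boxtimes J_{0,k})\oplus(K\boxtimes J_{1,k}),\qquad J_{m,k}\coloneqq\Delta^*(t^m\boxtimes t^k)\Delta_*.
\]
If $m\neq k$, the translated diagonal misses the diagonal and $J_{m,k}=0$. Since $\Delta$ is a fibre of the trivial fibration $E\times E\to E$ given by subtraction, $J_{k,k}\cong t^k\oplus t^k[1]$. Thus
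\begin{equation}\label{eq:psi}
\psi^LP^k\psi\cong\begin{cases}\id\oplus\id[1]&\text{if }k=0,\\K'\oplus K'[1]&\text{if }k=1,\\0&\text{for all other }k\in\bZ.\end{cases}
\end{equation}

Finally put $X=\bP(V,P)$, $\Psi=i_*\psi$ and $\lambda=(b^R\boxtimes\cF^{-1})\pi_*$. We have $\omega_X^k\Psi\cong i_*P^k\psi$ and $\Psi^L\omega_X^k\cong\psi^LP^ki^*$. This gives (ii) and the first half of (iii). The second half follows by taking left adjoints. By \eqref{eq:bundle} there is a triangle
\[
\psi^L\omega_V^{-1}P^{k+1}\psi[1]\to\Psi^L\omega_X^k\Psi\to\psi^LP^k\psi.
\]
Up to shift, the right adjoint of the first term is $\psi^R\bS_VP^{-k-1}\psi\cong\bS_{Y'}\psi^LP^{-k-1}\psi$. For $k\geq0$ this vanishes by \eqref{eq:psi}, and (i) follows.
\end{proof}

\section{Serre functors and spherical twists}
We now build the autoequivalences and estimate their powers from both sides.

\subsection{The Serre functor of a gluing}
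Keep the notation of Proposition \ref{prop:orbit}. Apply Lemma \ref{lem:glue} to $\Psi$. We get fully faithful functors $a$ from $\cD^b(X)$ and $b$ from $\cD^b(Y')$ into the derived category of a variety of bounded dimension, with
\[
b^Ra=0,\qquad a^Rb\cong\Psi,\qquad b^La\cong\Psi^L.
\]
Let $\cD$ be the admissible subcategory generated by their images, and let $\bS$ be its Serre functor. From now on $a$ and $b$ are regarded as functors to $\cD$.

\begin{prop}[Serre functor]\label{prop:serre}
With $\Phi_Y=\omega_Y(\id\oplus K\oplus K)$, we have
\[
|\bS^n|+n^{\dim X}\approx n\Sigma_{\Phi_Y}(n)+n^{\dim X}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the basic triangles.} Let $b'$ be the cone of the counit $aa^Rb\to b$. Then $a^Rb'=0$ and $b^Rb'\cong\id$. The semiorthogonal decomposition of $\cD$ and its mutation give triangles
\begin{equation}\label{eq:sod}
bb^R\to\id\to aa^L,\qquad aa^R\to\id\to b'b^R.
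\end{equation}
Precomposing the second with the right adjoint of $b^R$ shows that this adjoint is $b'$.

The functor $b^Lb'$ is the cone of the counit $\Psi^L\Psi\cong\id\oplus\id[1]\to\id$. This counit is non-zero, while $\Hom(\id,\id)=\bC$ and $\Hom(\id[1],\id)=0$ on $Y'$. Hence $b^Lb'\cong\id[2]$. Put
\[
\sigma\coloneqq\bS_{Y'}[2],\qquad\kappa\coloneqq\bS_{Y'}\Psi^L\bS_X\Psi[1].
\]
Recall that $a^R\bS\cong\bS_Xa^L$ and $b^R\bS\cong\bS_{Y'}b^L$. Apply $\bS_Xa^R$ to the first triangle of \eqref{eq:sod}. Apply $\bS_{Y'}b^L$ to the second, and also precompose the second with $\bS a$. We obtain triangles
\begin{align}
\bS_X\Psi b^R&\to\bS_Xa^R\to a^R\bS,\label{eq:t1}\\
\bS_{Y'}\Psi^La^R&\to b^R\bS\to\sigma b^R,\label{eq:t2}\\
a\bS_X&\to\bS a\to b'\bS_{Y'}\Psi^L.\label{eq:t3}
\end{align}
Let $W_n\coloneqq b^R\bS^nb'$. Induction with \eqref{eq:t1} and \eqref{eq:t3} respectively gives:
\begin{enumerate}[label=(\Alph*)]
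\item $a^R\bS^nb'$ is an iterated extension of the functors $\bS_X^i\Psi W_{n-i}[1]$, $1\leq i\leq n$;
\item there is a morphism $a\bS_X^n\to\bS^na$ whose cone is an iterated extension of the functors $\bS^{n-1-j}b'\bS_{Y'}\Psi^L\bS_X^j$, $0\leq j<n$.
\end{enumerate}

\emph{Step 2: the functors $W_n$ split.} We have $W_0\cong\id$, and $W_1\cong\sigma$ by \eqref{eq:t2}. We claim that for $n\geq1$,
\begin{equation}\label{eq:rec}
W_{n+1}\cong\sigma W_n\oplus\kappa W_{n-1}.
\end{equation}
The connecting morphisms of \eqref{eq:t2} and \eqref{eq:t1} give morphisms
\begin{equation}\label{eq:conn}
\sigma b^R\bS\longrightarrow\bS_{Y'}\Psi^La^R\bS[1]\longrightarrow\kappa b^R[1].
\end{equation}
Precompose them with $\bS^{n-1}b'$. The first arrow then has cone $W_{n+1}[1]$. The second becomes an isomorphism, because $\Psi^L\bS_Xa^R\bS^{n-1}b'=0$ by (A) and Proposition \ref{prop:orbit}(i). It therefore suffices to show that the composite \eqref{eq:conn} is zero. As $b'$ is right adjoint to $b^R$, this composite lies in
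\[
\Hom(\sigma b^R\bS,\kappa b^R[1])\cong\Hom(\sigma b^R\bS b',\kappa[1])\cong\Hom(\sigma^2,\kappa[1]).
\]
The kernel of $\sigma^2$ is supported on the diagonal and that of $\kappa$ away from it. So the group vanishes, which proves \eqref{eq:rec}.

Now $\sigma$ is a shift of $\omega_Y\boxtimes\id$, and $\kappa$ is a sum of two shifts of $(\omega_YK)\boxtimes t$. By \eqref{eq:rec}, $W_n$ is the sum of all words in $\sigma$ and $\kappa$ of length $n$, where $\kappa$ counts twice. Up to shifts and translations of $E$, these are the words in the powers of $\Phi_Y$. Hence
\begin{equation}\label{eq:W}
\Sigma_{\Phi_Y}(n/2)\lesssim\sum_{k\leq n}|W_k|\lesssim\Sigma_{\Phi_Y}(n).
\end{equation}

\emph{Step 3: the upper bound.} By (A) and (B), the cone $Q_n$ of $\bS_X^n\to a^R\bS^na$ is an iterated extension of the functors
\[
\bS_X^i\Psi W_k\bS_{Y'}\Psi^L\bS_X^j[1],\qquad i\geq1,\quad j,k\geq0,\quad i+j+k=n-1.
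\]
By Proposition \ref{prop:orbit}(ii), $|a^R\bS^na|\lesssim n^{\dim X}+n\sum_{k\leq n}|W_k|$. In the same way $a^R\bS^nb'$, $b^R\bS^na$ and $b^R\bS^nb'$ have size $\lesssim\sum_{k\leq n}|W_k|$. Using the second triangle of \eqref{eq:sod} on both sides of $\bS^n$, we see that $|\bS^n|$ is at most a constant times the sum of these four sizes. Now apply \eqref{eq:W}.

\emph{Step 4: the lower bound.} By Proposition \ref{prop:orbit}(iii), $\lambda Q_n\lambda^L$ is an iterated extension of shifts of the functors $\gamma_{i*}W_k\bS_{Y'}\gamma_{-j}^*$, with one term for each pair $(i,j)$. The kernel of this term is supported on $\gamma_{-j}(Y')\times\gamma_i(Y')$. These supports are pairwise disjoint, so the extension is a direct sum. All the $\gamma_i$ are sections of the projection $p\colon Y'\times E\to Y'$. Composing with $p_*$ and $p^*\bS_{Y'}^{-1}$ therefore shows that the term has size $\gtrsim|W_k|$. Thus
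\[
\sum_{k\leq n-1}(n-1-k)|W_k|\lesssim|Q_n|\lesssim|\bS^n|+n^{\dim X}.
\]
By \eqref{eq:W}, the left side is $\gtrsim n\Sigma_{\Phi_Y}(n/4)$ for large $n$.
\end{proof}

\subsection{Spherical twists}
We use the theorem of Rouquier and Anno in the form given in \cite{Add}. Let $\Xi\colon\cC\to\cD^b(M)$ be a functor, and let $C$ be the cone of $\id\to\Xi^R\Xi$. If $C$ is an equivalence and $\bS_M\Xi C\cong\Xi\bS_\cC$, then the cone $T$ of $\Xi\Xi^R\to\id$ is an autoequivalence of $\cD^b(M)$. Moreover $T\Xi\cong\Xi C[1]$.

\begin{prop}[Spherical twist]\label{prop:twist}
Let $\cD\subset\cD^b(Z)$ be a non-zero admissible subcategory. The variety $M=\bP(Z\times E,P)$ has a derived autoequivalence $T$ with
\[
|T^n|\asymp\sum_{0\leq k<n}|\bS_\cD^k|.
\]
\end{prop}
\begin{proof}
Let $j$ be the embedding of $\cC=\cD\boxtimes\cD^b(E)$ into $\cD^b(Z\times E)$, and put $\Xi=i_*j$. The line bundle $P$ preserves $\cC$, and $j^R\bS_{Z\times E}j\cong\bS_\cC$. So \eqref{eq:bundle} gives
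\[
C\cong P^{-1}\bS_\cC[-\dim M],\qquad\bS_M\Xi\cong\Xi P[\dim M].
\]
The criterion above applies. The triangles $T^k\Xi\Xi^R\to T^k\to T^{k+1}$ show that the cone $U_n$ of $\id\to T^n$ is an iterated extension of shifts of $\Xi C^k\Xi^R$ for $0\leq k<n$. Since $C^k$ is a shift of $\bS_\cD^k\boxtimes P^{-k}$, this proves the upper bound.

For the lower bound put $\lambda=j^R\pi_*$. Then $\lambda\Xi\cong\id$ and $\Xi^R\lambda^R\cong\id$, so $\lambda U_n\lambda^R$ is an iterated extension of shifts of the functors $\bS_\cD^k\boxtimes P^{-k}$. The functors $P^{-k}$ are conjugate under $\cF$ to distinct translations, so there are no morphisms of any degree between two of them. By the K\"unneth formula the extension is a direct sum. Hence $\sum_{k<n}|\bS_\cD^k|\lesssim|U_n|\lesssim|T^n|$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}
\begin{thm}\label{thm:dilation}
For every $r$ there is an integer $d$ with the following property. Let $\tau$ be a translation of an abelian variety $A$, let $K$ be an $r$-bounded endofunctor of $\cD^b(A)$, and let $\Phi=\tau(\id\oplus K\oplus K)$. Then there are varieties $Z$ and $M$ of dimension at most $d$, an admissible subcategory $\cD\subset\cD^b(Z)$ and an autoequivalence $T$ of $\cD^b(M)$ such that
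\[
|\bS_\cD^n|+n^d\approx n^2\Sigma_\Phi(n)+n^d,\qquad|T^n|+n^d\approx n^3\Sigma_\Phi(n)+n^d.
\]
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:clock}, and then Propositions \ref{prop:orbit} and \ref{prop:serre} to $(Y,K_Y)$. This gives $\cD\subset\cD^b(Z)$ with
\[
|\bS_\cD^n|+n^{\dim X}\approx n^2\Sigma_\Phi(n)+n^{\dim X}.
\]
Summing over $n$ and using Proposition \ref{prop:twist}, we get
\[
|T^n|+n^{\dim X+1}\approx n^3\Sigma_\Phi(n)+n^{\dim X+1}.
\]
The dimensions of $X$, $Z$ and $M$ are bounded in terms of $r$. Any $d$ exceeding this bound will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d\geq6$ be given by Theorem \ref{thm:dilation} for $r=10$. By Lemma \ref{lem:computable}, each of (ii) and (iii) implies (i).

Suppose that (i) holds. Apply Theorem \ref{thm:endo} to the recursive pair $(\alpha-4,\beta-4)$. The resulting functor $K$ is $10$-bounded, and $n^3\Sigma_\Phi(n)$ has exponents $\alpha$ and $\beta$. As $\alpha>d$, the terms $n^d$ in Theorem \ref{thm:dilation} are negligible, so $|T^n|\approx n^3\Sigma_\Phi(n)$. This proves (ii). Starting from $(\alpha-3,\beta-3)$ proves (iii) in the same way. To make the dimension equal to $d$, take the product with a projective space, replacing $T$ by $T\boxtimes\id$ and $\cD$ by its pullback.
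\end{proof}

\section{Examples}
\subsection{Some values}
The pair $(d+1,d+2)$ gives a parabolic autoequivalence for which the upper limit defining $\ph$ is not a limit. The pair $(d+\pi,d+\pi)$ gives one for which the limit exists and is transcendental. Since a bounded increasing computable sequence can have a non-computable limit, $\ph$ need not be a computable number.

\begin{eg}[The timer alone]
A non-integral exponent is already visible on $E^2$. Let $\tau(u,v)=(u-e,v+3e)$, and let $K$ be tensoring with $\cO_{\{u=0\}}$ followed by the exchange of $u$ and $v$. Put $\Phi=\tau(\id\oplus K\oplus K)$. A word with $p\geq2$ letters $K\oplus K$ is non-zero exactly when its inner gaps are $m,3m,\dots,3^{p-2}m$. Its first two letters turn a vector bundle into a sum of skyscraper sheaves, and each further letter multiplies their number by $4$. So
\[
\Sigma_\Phi(n)\asymp\sum_{p\leq\log_3n}n^3(4/3)^p\asymp n^{2+\log_34},
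\]
and $\ph(\Phi)=1+\log_34$, as in the proof of Theorem \ref{thm:endo}.
\end{eg}

\subsection{Polynomial mass growth}
A stability condition $\sigma$ has a \emph{mass--Hom bound} if for every object $G$ we have $\dim\Hom(G,U)\lesssim m_\sigma(U)$ uniformly in $U$. Such stability conditions exist on every variety \cite[Theorem 7.5]{LLL}. The polynomial mass growth $\ph_\sigma$ of \cite{FFO} is defined like $\ph$, with the mass $m_\sigma$ in place of $\delta(G,-)$.

\begin{cor}
Let $F$ be as in Theorem \ref{thm:main}(ii), and let $\sigma$ be a stability condition on $\cD^b(M)$ with a mass--Hom bound. For a split generator $G$, the exponents of $m_\sigma(F^n(G))$ are $\alpha$ and $\beta$. In particular $\ph_\sigma(F)=\beta$.
\end{cor}
\begin{proof}
If $U$ is semistable and $\Hom(G,U[k])\neq0$, then by Serre duality the phase of $U[k]$ lies between the smallest phase of $G$ and the largest phase of $\bS_M(G)$. So the number of such $k$ is bounded, and $\epsilon(G,U)\lesssim m_\sigma(U)$. The Harder--Narasimhan filtration extends this to all $U$. Conversely $m_\sigma(U)\leq m_\sigma(G)\delta(G,U)$ \cite[Section 3]{FFO}. Hence $m_\sigma(F^n(G))\asymp|F^n|$.
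\end{proof}

\end{document}
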